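\documentclass{article}
\title{Sharp tail asymptotics for tame random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\bl}{\boldsymbol\lambda}
\begin{document}
\maketitle

\begin{abstract}
The extreme value theory of weakly dependent (asymptotically
independent) random vectors rests on limit assumptions which are
checked one model at a time. We prove them at once for all \emph{tame}
vectors, that is, vectors built from finitely many non-oscillating
(Pfaffian) functions and finitely many latent variables. These include
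the usual elliptical, skew, Archimedean, mixture, factor and vine
models in every dimension. Every tame copula has a weak tail dependence
function and a limit set, and lies in a max-domain of attraction. In
every direction where the weak tail dependence function is positive,
the copula is regularly varying, so that log-scale asymptotics improve
to sharp ones. The main tool is a new integration theorem: parametric
integrals of nonnegative functions definable in the Pfaffian closure of
the real field are definable up to an arbitrarily small relative error.
\end{abstract}

\section{Introduction}
This paper addresses two questions about joint tail probabilities of
weakly dependent random vectors. When do the limits used to describe
them exist? And when can an estimate at the log scale be replaced by a
true asymptotic equivalent?

Let $C$ be the copula of $\bs X=(X_1,\dots,X_n)$. At the log scale, its
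lower tail is described by
\begin{align}
\kappa(\bl)=\lim_{u\downarrow0}
\frac{\ln C(u^{\lambda_1},\dots,u^{\lambda_n})}{\ln u},\label{kappa}
\end{align}
or equivalently by the weak tail dependence function
$\chi(\bl)=\max_i\lambda_i/\kappa(\bl)$ of \citet{tankov}. That paper
computes $\chi$ for several families and derives from it the log-scale
tails of minima and sums. Sharp asymptotics require more, namely
\begin{align}
C(u^{\lambda_1}x_1,\dots,u^{\lambda_n}x_n)\sim
b_{\bl}(\bs x)\,u^{\kappa(\bl)}L_{\bl}(u),\quad u\downarrow0,\label{sharp}
\end{align}
with $L_{\bl}$ slowly varying. For $\bl=(1,\dots,1)$ this is the model
of \citet{lt96,lt97}, which underlies hidden regular variation
\citep{resnick} and the tail order \citep{huajoe}. For general $\bl$ it
is the model of \citet{wt}; see also \citet{siburg}. A third approach
postulates a large deviation principle, or a limit shape for sample
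clouds, in exponential margins \citep{devalk,nw}. A fourth postulates a
limit law given that one component is extreme \citep{ht}.

None of these assumptions holds for all copulas. In the sense of Baire
category, most distributions are not even in a max-domain of attraction
\citep{leonetti}. Tail limits are therefore established by separate
calculations, for instance for random scale constructions \citep{eow},
some factor copulas \citep{kj} and some vine copulas \citep{swt}. We
know of no result which guarantees even the existence of \eqref{kappa}
for an arbitrary vine or factor model made of standard bivariate
copulas.

We show that it is enough for the model to be given by non-oscillating
formulas. A vector is called \emph{tame} if it has the form
$\phi(\bs Y)$, where the map $\phi$ and the density of $\bs Y$ are
definable in the Pfaffian closure of the real field. Informally, they
are obtained from algebraic operations, $\exp$, $\ln$, primitives of
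functions of one variable, inverse functions and definitions by cases.
The dimension of $\bs Y$ is arbitrary, so neither the copula nor the
margins need have a closed form. For a tame vector with continuous
margins we prove the following.
\begin{itemize}
\item The limit \eqref{kappa} exists for all $\bl$, and \eqref{sharp}
  holds for all positive $\bl$ with $\chi(\bl)>0$. Outside a
  lower-dimensional set of directions,
  $b_{\bl}(\bs x)=\prod_i x_i^{\partial_i\kappa(\bl)}$ (Theorem
  \ref{main.thm}).
\item In Pareto margins the vector is multivariate regularly varying.
  Under asymptotic independence it has hidden regular variation, unless
  all bivariate joint tails decay faster than every power (Corollary
  \ref{hrv.cor}).
\item In exponential margins it satisfies a large deviation principle
  and its sample clouds have a limit set (Theorem \ref{ldp.thm}).
\item For every definable family of rare events, the probability has a
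  non-oscillating equivalent and the conditional copula converges
  (Theorem \ref{events.thm}).
\end{itemize}

A definable function of one variable always has a limit. The difficulty
is that probabilities are integrals with parameters, and such integrals
are not known to be definable. Theorem \ref{int.thm} removes this
difficulty by a definable change of variables which makes the integrand
almost constant, uniformly in the parameters.

The closest integration results known to us are the following. For
subanalytic integrands and their logarithms there is an exact theory
\citep{clr,cm}. It excludes $e^{-x}$ on a half-line, and hence the
usual light-tailed densities. \citet{kr} treat Gaussian integrals over
subanalytic sets. \citet{km} approximate volumes of Pfaffian sets with
a small \emph{additive} error, which says nothing about rare events.
For germs of one variable, asymptotic integration is classical
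\citep{rosenlicht,ms}. We borrow from the theory of Hardy fields the
ideas of iterating logarithmic derivatives and of bounding the number
of steps by means of a differential equation. What is new is the
uniformity in parameters, which allows us to integrate in several
variables.

Section \ref{def.sec} defines tame vectors and gives examples. Section
\ref{int.sec} proves the integration theorem. Section \ref{tail.sec}
derives the tail asymptotics, applies them to portfolios of options and
discusses their limitations.

\paragraph{Remarks on notation}
The relation $f\sim g$ means that $f/g\to1$. Inequalities and functions
of vectors are understood componentwise, and $\ln0=-\infty$,
$1/\infty=0$. The fiber of a set $D$ over $\theta$ is
$D_\theta=\{y:(\theta,y)\in D\}$. We use the standard properties of
regular variation from \citet{bgt}. Results on copulas are stated for
the lower tail. The other tails are obtained by changing the signs of
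some components.

\section{Tame random vectors}\label{def.sec}

\paragraph{Definable sets and functions}
Throughout, \emph{definable} means definable, with real parameters, in
the Pfaffian closure of the real field \citep{sp}. The definable sets
include the semialgebraic sets, and are closed under Boolean
operations, products and projections. A function is definable if its
graph is. Hence anything described by a first-order formula in
definable objects, such as a limit, a derivative or an inverse, is
definable. A family of sets is definable if it is the family of fibers
of a definable set. We use the following known facts.
\begin{itemize}
\item[(D1)] \citep{sp}. A definable subset of $\R$ is a finite union of
  points and intervals. If $I$ is an open interval and
  $\Psi:I\times\R\to\R$ is definable and $C^1$, then every solution
  $h:I\to\R$ of $h'=\Psi(x,h)$ is definable.
\item[(D2)] \citep{vdd}. A definable function of one variable is
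  piecewise monotone, and so has one-sided limits in
  $[-\infty,\infty]$. In a definable family the number of connected
  components is bounded, and a point can be chosen definably in each
  nonempty member. Definable sets are Borel. Those with empty interior
  are nowhere dense and Lebesgue null.
\item[(D3)] \citep{ls00}. Given finitely many definable sets and
  functions, $\R^{k+1}$ has a finite partition into \emph{cells},
  compatible with the sets, such that the functions are analytic on
  each cell. Cells are connected definable analytic manifolds, and
  their projections form a partition of $\R^k$ into cells. A cell is
  either the graph of an analytic function on a cell $B\subset\R^k$, or
  a \emph{band}
  $\{(\theta,y):\theta\in B,\ \alpha(\theta)<y<\beta(\theta)\}$, where
  $\alpha<\beta$ are analytic or infinite.
\item[(D4)] \citep[Main Theorem and Corollary 1]{ls10}. Every definable
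  set is a finite union of coordinate projections of sets $A\cap V$ of
  the following kind. The set $A$ is semialgebraic. The set $V$ is a
  definable embedded $C^1$ submanifold of a semialgebraic $C^2$
  manifold $\mathcal M$, and $T_xV=d(x)$ for $x\in V$, where $d$ is a
  semialgebraic $C^1$ field of tangent subspaces on $\mathcal M$.
\end{itemize}
By (D1), the functions $\exp$, $\ln$ and $\arctan$, real powers, and
trigonometric functions on bounded intervals are definable. So are the
distribution and quantile functions of any definable density on $\R$,
such as the normal, Student, gamma and beta densities.

\begin{definition}
A random vector $\bs X$ in $\R^n$ is \emph{tame} if it has the law of
$\phi(\bs Y)$, where $\phi:\R^m\to\R^n$ is definable and $\bs Y$ has a
definable density on $\R^m$, for some $m$. A family
$\bs X^\theta=\phi(\theta,\bs Y^\theta)$, with $\theta$ in a definable
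set, is \emph{tame} if the density of $\bs Y^\theta$ is proportional to
$f(\theta,\cdot)$ and the functions $\phi$ and $f$ are definable.
\end{definition}

\paragraph{Common families}
Tameness can usually be read off the definition of a model.
\begin{proposition}\label{ex.prop}
The following are tame.
\begin{itemize}
\item[(i)] Every vector with a definable density or a definable
  distribution function.
\item[(ii)] Every definable function of finitely many independent tame
  vectors.
\item[(iii)] Every vine copula or factor copula whose bivariate
  building blocks have definable densities and definable conditional
  distribution functions.
\end{itemize}
\end{proposition}
\begin{proof}
The case of a density and part (ii) are immediate. In (iii), the joint
density of the observed and latent variables is a finite product of
compositions of the given functions.

If the distribution function is definable, then so is
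$$
\lim_{r\downarrow0}\Pr\big[X_k\leq x_k\;\big|\;|X_j-x_j|\leq r
\text{ for all }j<k\big].
$$
This function is nondecreasing in $x_k$. By the Besicovitch
differentiation theorem, it agrees almost surely, for all rational
$x_k$, with the conditional distribution function of $X_k$ given
$X_1,\dots,X_{k-1}$. The conditional quantile functions thus have
definable versions. Composing them represents $\bs X$ as a definable
function of $n$ independent uniform variables.
\end{proof}

Part (i) covers the Gaussian, Student, skew-normal and skew-$t$ laws,
and all Archimedean copulas with a definable generator. It also covers
the logistic, Galambos, Marshall--Olkin and bivariate H\"usler--Reiss
copulas. Part (ii) covers finite mixtures and all Gaussian
mean-variance mixtures with a definable mixing density, such as the
generalized hyperbolic laws. It also covers linear and max-linear
models with independent tame factors. In part (iii) one may combine
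Gaussian, Student, Clayton, Gumbel, Frank and Joe copulas, and their
rotations, in any way.

\section{Integrals of definable functions}\label{int.sec}

\begin{theorem}\label{int.thm}
Let $f:\R^k\times\R^m\to[0,\infty)$ be definable and let
\begin{align}
\Phi(\theta)=\int_{\R^m}f(\theta,y)\,dy.\label{Phi}
\end{align}
Then the sets $\{\Phi=0\}$, $\{\Phi=\infty\}$ and $T=\{0<\Phi<\infty\}$
are definable. Let $Q=(0,1)^m$. For every $M>1$ there are definable
maps
$$
g:T\to(0,\infty),\qquad\psi:T\times Q\to\R^m,\qquad
w:T\times Q\to[1/M,M]
$$
such that, for all $\theta\in T$ and all Borel functions $\zeta\geq0$,
\begin{align}
\int_{\R^m}\zeta(y)f(\theta,y)\,dy=
g(\theta)\int_Q\zeta(\psi(\theta,v))\,w(\theta,v)\,dv.\label{normal}
\end{align}
In particular, $g/M\leq\Phi\leq Mg$ on $T$.
\end{theorem}

We need two lemmas. Differential equations for functions in the
Pfaffian closure were used by \citet{lms}. We give a full proof of the
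uniform version required here.

\begin{lemma}\label{ode.lm}
Let $f(\theta,y)$ be definable and analytic on a band $D$ with base
$B$. There is $N\geq1$ such that, for every $\theta\in B$, some nonzero
real polynomial $R_\theta$ of degree at most $N$ satisfies
$$
R_\theta(f,\partial_yf,\dots,\partial_y^Nf)=0\quad\text{on }D_\theta.
$$
\end{lemma}
\begin{proof}
\emph{Step 1.} We fix $\theta$, drop it from the notation, and show
that $f$ satisfies some nontrivial polynomial differential equation.
Apply (D4) to the graph of $f$. One of the sets $A\cap V$ projects onto
an infinite part of this graph. By (D1)--(D3) it contains a definable
$C^1$ arc $\gamma(y)=(y,f(y),\dots)$.

Let $W\subset A\cap\mathcal M$ be a semialgebraic set of least
dimension containing a subarc of $\gamma$. A semialgebraic subset of
$W$ of smaller dimension contains only finitely many points of
$\gamma$. After removing such a subset and shortening the arc, we may
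assume that $W$ is an analytic manifold containing $\gamma$, on which
$e(x)=d(x)\cap T_xW$ depends analytically on $x$. The vector
$\gamma'(y_0)$ belongs to $e(\gamma(y_0))$ and has first coordinate
$1$. Hence, near $\gamma(y_0)$ in $W$, there is a semialgebraic
analytic vector field $\xi$ with $\xi(x)\in e(x)$ and first coordinate
$1$. Let $\sigma$ be its trajectory in $W$ with
$\sigma(y_0)=\gamma(y_0)$.

We claim that $\sigma(y)\in V$ for $y$ near $y_0$. Split the
coordinates as $x=(\bar x,\hat x)$ so that, locally, $d(x)$ is the
graph of a linear map $U(x)$ which is Lipschitz in $x\in\mathcal M$.
Then $V$ is locally a graph $\hat x=\eta(\bar x)$ with
$D\eta(\bar x)=U(\bar x,\eta(\bar x))$. Both $\hat\sigma$ and
$\eta\circ\bar\sigma$ solve $z'=U(\bar\sigma,z)\bar\sigma'$ with the
same initial value, so they coincide by Gronwall's lemma.

Thus $\sigma(y)\in A\cap V$, and so $\sigma(y)=(y,f(y),\dots)$. Viewing
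$\xi$ as a derivation, we get $f^{(j)}=(\xi^jx_2)\circ\sigma$. With
$s=\dim W$, the image of the semialgebraic map
$(\xi^jx_2)_{0\leq j\leq s}$ has dimension at most $s$ in $\R^{s+1}$.
It therefore lies in the zero set of a nonzero polynomial. This gives
an equation for $f$ near $y_0$, and on all of $D_\theta$ by
analyticity.

\emph{Step 2.} Let $\mathcal W_N(\theta,y)$ be the Wronskian, with
respect to $y$, of all monomials of degree at most $N$ in
$f,\dots,\partial_y^Nf$. By Step 1, the zero sets of the functions
$\mathcal W_N$, $N\geq1$, cover $D$. By Baire's theorem one of them has
an interior point in $D$. Since $D$ is connected, this $\mathcal W_N$
vanishes identically. Finally, analytic functions on an interval with
zero Wronskian are linearly dependent.
\end{proof}

The second lemma is the core of the argument.

\begin{lemma}\label{prim.lm}
Let $f:\R^k\times\R\to[0,\infty)$ be definable and let $M>1$. There is
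a definable function $G$ such that, for every $\theta$ and all but
finitely many $y$,
$$
f(\theta,y)/M\leq\partial_yG(\theta,y)\leq Mf(\theta,y).
$$
\end{lemma}
\begin{proof}
Call a definable set $D$ \emph{good} if there are a definable function
$G$ and a constant $K$ such that $f/K\leq|\partial_yG|\leq Kf$ at all
but finitely many points of each fiber $D_\theta$. Fibers of definable
sets have finite boundaries, so definable subsets and finite unions of
good sets are good. Sets with finite fibers are good, and so is
$\{f=0\}$.

It suffices to show that $\R^{k+1}$ is good. Indeed, one can then split
$\{f>0\}$ into finitely many pieces according to the value of
$\partial_yG/f$, and multiply $G$ by a suitable constant on each piece.
By (D3), we need only consider a band $D$ on which $f$ is positive and
analytic. Let $N$ be given by Lemma \ref{ode.lm}. Its conclusion
persists on any smaller band.

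Put $\delta=f^{-1}\partial_y$ and define, as long as no zero is met,
$$
\ell_0=y,\qquad h_j=\delta\ell_j,\qquad\ell_{j+1}=\ln|h_j|.
$$
Then $h_0=1/f$ and
\begin{align}
\delta h_j=h_jh_{j+1}.\label{chain}
\end{align}
We shall use the following criterion three times.
\begin{itemize}
\item[$(*)$] A band is good if $h_0,\dots,h_j$ have no zeros on it and
  the oscillation of $\ell_{j+1}$ on its fibers is bounded.
\end{itemize}
To see this, choose $y_0(\theta)$ definably in each fiber and take
$G=\ell_j/h_j(\theta,y_0(\theta))$. Then
$|\delta G|=\exp\{\ell_{j+1}-\ell_{j+1}(\theta,y_0(\theta))\}$.

\emph{Step 1: the differential equation.} By $(*)$, a band is good if
$h_0,\dots,h_j$ have no zeros on it and $h_{j+1}\equiv0$. After
successive cell decompositions we may therefore assume that
$h_0,\dots,h_{N+2}$ have no zeros on $D$. By \eqref{chain},
$\partial_y^jf=P_j(h_0,\dots,h_j)$ for the Laurent polynomials
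$$
P_0=\frac1{h_0},\qquad
P_{j+1}=\frac1{h_0}\sum_{i\leq j}h_ih_{i+1}\frac{\partial P_j}{\partial h_i}.
$$
Since
$\partial P_{j+1}/\partial h_{j+1}=(h_j/h_0)\,\partial P_j/\partial h_j$,
the Jacobian matrix of $(P_0,\dots,P_N)$ is triangular with nonzero
diagonal. Hence $R_\theta(P_0,\dots,P_N)$ is a nonzero Laurent
polynomial. On each fiber we thus have
\begin{align}
\sum_{\bs a\in\mathcal A}c_{\bs a}(\theta)\,h^{\bs a}=0,\qquad
h^{\bs a}=h_0^{a_0}\cdots h_N^{a_N},\label{rel}
\end{align}
where the coefficients are not all zero and the finite set
$\mathcal A\subset\mathbb Z^{N+1}$ depends only on $N$. Let $r\geq2$ be
its cardinality, and let
$\Lambda=1+2\max_{\bs a,\bs a'\in\mathcal A}\max_j|a_j-a_j'|\geq3$.

\emph{Step 2: two consecutive terms are comparable.} For $j\leq N+1$,
the set where $1/\Lambda\leq|h_{j+1}/h_j|\leq\Lambda$ is good, because
$\delta(1/h_j)=-h_{j+1}/h_j$. Decomposing again, we may assume that for
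each $j\leq N+1$ one of the inequalities
$$
|h_{j+1}|>\Lambda|h_j|,\qquad|h_{j+1}|<|h_j|/\Lambda
$$
holds throughout $D$.

\emph{Step 3: the sequence increases somewhere.} Suppose that the first
inequality holds for some $j$ with $1\leq j\leq N$. The function
$\rho=h_j/h_{j+1}$ satisfies $|\rho|<1$ and, by \eqref{chain} and
Step 2,
$$
|\delta\rho|=|h_j|\,\Big|1-\frac{h_{j+2}}{h_{j+1}}\Big|
\geq\frac{|h_j|}2=\frac{|\delta\ell_j|}2>0.
$$
So $\rho$ is monotone on each fiber, and the oscillation of $\ell_j$ is
at most $4$. By $(*)$, $D$ is good.

\emph{Step 4: the sequence decreases.} It remains to treat the case
where $|h_{j+1}|<|h_j|/\Lambda$ for all $1\leq j\leq N$. Fix $\theta$.
For two distinct nonzero terms of \eqref{rel}, let
$$
q=\ln\Big|\frac{c_{\bs a}h^{\bs a}}{c_{\bs a'}h^{\bs a'}}\Big|,
\qquad\text{so that}\qquad
\delta q=\sum_{j=0}^N(a_j-a_j')h_{j+1}.
$$
If $j$ is the first index with $a_j\neq a_j'$, then
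$$
|\delta q|\geq|h_{j+1}|\Big(1-\frac{\Lambda-1}2\sum_{i\geq1}\Lambda^{-i}\Big)
=\frac{|h_{j+1}|}2\geq\frac{|\delta\ell_{N+1}|}2>0.
$$
Hence $q$ is monotone, and $\{|q|\leq\ln r\}$ is an interval on which
$\ell_{N+1}$ has total variation at most $4\ln r$. These intervals
cover $D_\theta$, because in a vanishing sum of at most $r$ terms the
largest modulus is at most $r$ times the second largest. The
oscillation of $\ell_{N+1}$ on $D_\theta$ is therefore at most
$4r^2\ln r$. This bound does not depend on $\theta$, so $D$ is good by
$(*)$.
\end{proof}

\begin{remark}
For $f(y)=e^{-y^2/2}$ and large $y$, Step 2 with $j=1$ gives
$1/h_1=e^{-y^2/2}/y$, the classical estimate of the Gaussian tail.
\end{remark}

\begin{proof}[Proof of Theorem \ref{int.thm}]
Let $m=1$ and take $G$ from Lemma \ref{prim.lm}. Put
$\tilde f=\partial_yG$ where the inequalities of that lemma hold, and
$\tilde f=0$ elsewhere. Up to finitely many points, each line
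$\{\theta\}\times\R$ splits into a bounded number of intervals with
definable endpoints on which $G$ is $C^1$ and nondecreasing. Hence
\begin{align}
H(\theta,y)=\int_{-\infty}^y\tilde f(\theta,s)\,ds\in[0,\infty]\label{H}
\end{align}
is a sum of boundedly many differences of one-sided limits of $G$, and
is definable. Let $g(\theta)=H(\theta,\infty)$ be the total integral.
Then $g/M\leq\Phi\leq Mg$, so the three sets are definable. For
$\theta\in T$, the quantile function
$\psi(\theta,v)=\inf\{y:H(\theta,y)\geq vg(\theta)\}$ maps the uniform
law to the law with density $\tilde f/g$. Thus \eqref{normal} holds
with $w(\theta,v)=(f/\tilde f)(\theta,\psi(\theta,v))$, where the ratio
is set to $1$ if $\tilde f=0$.

For $m>1$, write $y=(y',y_m)$. Apply the case $m=1$, with parameters
$(\theta,y')$ and constant $\sqrt M$, to obtain $g_1$, $\psi_1$ and
$w_1$. Extend these by $0$, $0$ and $1$ respectively. The set $Z$ where
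$\int f\,dy_m=\infty$ is definable. If $Z_\theta$ has nonempty
interior, which is a definable condition on $\theta$, then
$\Phi(\theta)=\infty$. Otherwise $Z_\theta$ is null, and the left side
of \eqref{normal} equals
$$
\int_{\R^{m-1}}g_1(\theta,y')\Big\{\int_0^1
\zeta\big(y',\psi_1(\theta,y',v_m)\big)\,w_1(\theta,y',v_m)\,dv_m\Big\}dy'.
$$
In this case $\Phi(\theta)$ is zero or infinite exactly when
$\int g_1\,dy'$ is. The induction hypothesis for $g_1$, with constant
$\sqrt M$ and with the expression in braces as test function, completes
the proof.
\end{proof}

\begin{corollary}\label{equiv.cor}
Let $\Phi(t)$ be of the form \eqref{Phi}, with $t\in\R$. As
$t\to\infty$, either $\Phi$ is eventually $0$, or it is eventually
$\infty$, or it is equivalent to a positive definable function. The
same holds as $t\to-\infty$ and for one-sided limits at finite points.
\end{corollary}
\begin{proof}
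By (D1), all large $t$ lie in the same one of the three sets of Theorem
\ref{int.thm}. If this set is $T$, then $w(t,v)$ has a limit
$w(\infty,v)$ for each $v$, by (D2). Dominated convergence gives
$\Phi(t)\sim g(t)\int_Qw(\infty,v)\,dv$.
\end{proof}

\section{Tail asymptotics of tame random vectors}\label{tail.sec}
Let $\bs X=\phi(\bs Y)$ be tame and let $(A_\theta)$ be a definable
family. Then $\Pr[\bs X\in A_\theta]$ is of the form \eqref{Phi}, with
$f(\theta,\cdot)$ equal to the density of $\bs Y$ times the indicator
of $\phi^{-1}(A_\theta)$. We use this observation throughout the
section.

\paragraph{General rare events}
Our first result makes no assumption on the margins, and the events
need not be monotone or convex.

\begin{theorem}\label{events.thm}
Let $\bs X$ be tame and let $(A_t)$ be a definable family such that
$P(t)=\Pr[\bs X\in A_t]$ is not eventually zero. Let
$\bs R:\R\times\R^n\to\R^k$ be definable. As $t\to\infty$:
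\begin{itemize}
\item[(i)] $P(t)$ is equivalent to a positive definable function.
\item[(ii)] The law of $\bs R(t,\bs X)$ given $\bs X\in A_t$ converges
  weakly on $[-\infty,\infty]^k$.
\item[(iii)] If this conditional law has continuous margins, then its
  copula converges uniformly.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Corollary \ref{equiv.cor}. Put
$\bs r(t,v)=\bs R(t,\phi(\psi(t,v)))$. By \eqref{normal}, the
conditional law is the image under $\bs r(t,\cdot)$ of the density
$\bar w_t=w(t,\cdot)/\int_Qw(t,v)\,dv$. By (D2), $\bar w_t$ converges
boundedly and $\bs r(t,\cdot)$ converges pointwise. This proves (ii).

The copula in (iii) is the distribution function of the image of
$\bar w_t$ under the map with components
$$
u_j(t,v)=\int_Q\mathbf 1\{r_j(t,v')\leq r_j(t,v)\}\,\bar w_t(v')\,dv'.
$$
For fixed $v$ and $v'$ the indicator is eventually constant, by (D1).
So $u_j(t,v)$ converges for each $v$, and the copulas converge weakly.
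They are uniformly Lipschitz, so the convergence is uniform.
\end{proof}

Limits as in (iii) were studied for orthants, under regular variation
assumptions, by \citet{cj}.

\begin{corollary}\label{taub.cor}${}$
\begin{itemize}
\item[(i)] Let $P$ be as in Theorem \ref{events.thm}, and let
  $\tilde P(t)\to0$ be equivalent to a positive definable function.
  Then $\alpha=\lim\ln P(t)/\ln\tilde P(t)$ exists in $[0,\infty]$. If
  $\alpha<\infty$, then
  $$P(t)\sim\tilde P(t)^\alpha L(\tilde P(t)),$$
  where $L$ is definable and slowly varying at $0$.
\item[(ii)] A tame real random variable with no atom at its upper
  endpoint $z^*$ is in a max-domain of attraction, unless its survival
  function is slowly varying (in $z$ if $z^*=\infty$, and in $z^*-z$
  otherwise).
\end{itemize}
\end{corollary}
\begin{proof}
(i) Let $g\sim P$ and $\tilde g\sim\tilde P$ be definable. The function
$\tilde g$ is eventually continuous and strictly decreasing. Put
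$r=g\circ\tilde g^{-1}$. The definable function $ur'(u)/r(u)$ has a
limit $\alpha$ at $0$. By l'H\^opital's rule, $\ln r(u)/\ln u$ has the
same limit. If $\alpha$ is finite, then $r$ is regularly varying with
index $\alpha$, and $P\sim r(\tilde g)\sim r(\tilde P)$.

(ii) Let $g$ be a definable equivalent of the survival function at
$z^*$, and put $a=-g/g'>0$. Then $a'$ has a limit $\xi$. If $\xi$ is
finite, this is the von Mises condition \citep[Theorem 1.1.8]{dhf}, and
domains of attraction are preserved by tail equivalence. Suppose that
$\xi$ is infinite. If $z^*=\infty$, then $a(z)/z\to\infty$. If
$z^*<\infty$, then $\int^{z^*}dz/a=\infty$ forces $a\to0$, and so
$a(z)/(z^*-z)\to\infty$. In both cases $g$ is slowly varying.
\end{proof}

For tame vectors, part (i) strengthens each log-scale estimate with a
finite exponent in \citet{tankov}. For example, in the setting of
Theorem 1(i) of that paper, with $\bar\chi(\bl)>0$ and
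$\tilde P(t)=\min_i\Pr[X_i\geq t]$, we obtain
$$
\Pr[\min(X_1,\dots,X_n)\geq t]\sim
\tilde P(t)^{1/\bar\chi(\bl)}L(\tilde P(t)).
$$

\paragraph{Weak tail dependence and regular variation}
We now turn to the copula. Some statements use the following additional
assumption. It holds, for instance, when $\bs X$ consists of some of
the coordinates of a vector with a definable density.
\begin{itemize}
\item[(A)] $\bs X$ has a density $p(\bs x)$ of the form \eqref{Phi},
  with $\theta=\bs x$.
\end{itemize}
We write $F_i$ for the marginal distribution functions. Under (A),
$p_i$ denotes the marginal density obtained by integrating $p$. The
copula density $c$ is the version given by
$c(F_1(x_1),\dots,F_n(x_n))=p(\bs x)/\prod_ip_i(x_i)$.

\begin{theorem}\label{main.thm}
Let $\bs X$ be tame, with continuous margins and copula $C$.
\begin{itemize}
\item[(i)] The limit \eqref{kappa} exists in $[\max_i\lambda_i,\infty]$
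  for all $\bl\in[0,\infty)^n\setminus\{0\}$, and $\kappa$ is
  definable. In particular, the weak tail dependence function exists
  and is piecewise analytic.
\item[(ii)] For every $\bl\in(0,\infty)^n$ with $\kappa(\bl)<\infty$,
  relation \eqref{sharp} holds locally uniformly in
  $\bs x\in(0,\infty)^n$. Here $L_{\bl}$ is definable and slowly
  varying, and $b_{\bl}$ is continuous and positive, with
  $b_{\bl}(\bs1)=1$.
\end{itemize}
Moreover, there is a nowhere dense definable set $\Sigma$ such that the
following holds for all $\bl\in(0,\infty)^n\setminus\Sigma$ with
$\kappa(\bl)<\infty$.
\begin{itemize}
\item[(iii)] The function $\kappa$ is $C^1$ near $\bl$, and
  $b_{\bl}(\bs x)=\prod_ix_i^{\partial_i\kappa(\bl)}$.
\item[(iv)] If (A) holds and $\partial_i\kappa(\bl)>0$ for all $i$,
  then
$$
C(u^{\lambda_1},\dots,u^{\lambda_n})\sim
\frac{u^{\lambda_1+\dots+\lambda_n}\,c(u^{\lambda_1},\dots,u^{\lambda_n})}
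{\partial_1\kappa(\bl)\cdots\partial_n\kappa(\bl)},\quad u\downarrow0.
$$
\end{itemize}
\end{theorem}

\begin{remark}
Directions with zero coordinates are covered by passing to a subvector.
The conclusions depend only on the ray through $\bl$, so for $n=2$ only
finitely many rays are exceptional. \citet{wt} derived the product form
in (iii) from regular variation and smoothness assumptions, which are
not needed here. Part (iv) is an analogue for tame copulas of the
multivariate Gaussian Mills ratio \citep{savage}.
\end{remark}

The proof uses the following lemma.

\begin{lemma}\label{gen.lm}
Let $\Phi$ be of the form \eqref{Phi}, with $\theta\in\R^n$. Then
$$\kappa_\Phi(\bl)=\lim_{t\to\infty}-t^{-1}\ln\Phi(t\bl)$$
exists in $[-\infty,\infty]$ and is definable. For all $\bl$ in a dense
open definable subset of $(0,\infty)^n$ and all bounded families
$(\bs z_t)$:
\begin{itemize}
\item[(a)] $-t^{-1}\ln\Phi(t\bl+\bs z_t)\to\kappa_\Phi(\bl)$.
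\item[(b)] If $\kappa_\Phi(\bl)$ is finite, then $\kappa_\Phi$ is $C^1$
  near $\bl$ and
  $\Phi(t\bl+\bs z_t)\sim e^{-\nabla\kappa_\Phi(\bl)\cdot\bs z_t}\,\Phi(t\bl)$.
\end{itemize}
\end{lemma}
\begin{proof}
We first recall a standard fact. Let $h(t,\omega)$ be definable with
values in $[-\infty,\infty]$, where $\omega$ ranges over an open
definable set. Then, off a nowhere dense definable set,
$h(\infty,\cdot)$ is continuous and $h(t,\cdot)\to h(\infty,\cdot)$
locally uniformly in $[-\infty,\infty]$. Indeed, replace $h$ by
$\arctan h$ and take a cell decomposition with $t$ as the last
variable. Choose it so that $h$ and $h(\infty,\cdot)$ are analytic and
$\partial_th$ has constant sign on each open cell. Above each open base
cell lies a band $\{t>\alpha(\omega)\}$ with $\alpha$ continuous, and
Dini's theorem applies there.

Take $g$ and $w$ from Theorem \ref{int.thm}, and set $g=\Phi$ and $w=1$
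off $T$. The definable function $h(t,\bl)=-t^{-1}\ln g(t\bl)$ has a
limit, which is definable and equals $\kappa_\Phi(\bl)$. Since
$t\bl+\bs z_t=t(\bl+\bs z_t/t)$, the above fact gives (a).

For (b) we may restrict attention to the interior of the set where
$\kappa_\Phi$ is finite. By cell decomposition, each point outside a
nowhere dense definable set has a neighborhood on which $h(t,\cdot)$ is
finite and $C^1$ for all large $t$. Apply the above fact to the partial
derivatives of $h$ in $\bl$. By the mean value theorem, their limits
cannot be infinite on an open set. So, off a nowhere dense definable
set, $h(t,\cdot)\to\kappa_\Phi$ locally in $C^1$, and
\begin{align*}
\ln\frac{g(t\bl+\bs z_t)}{g(t\bl)}
=-t\{h(t,\bl+\bs z_t/t)-h(t,\bl)\}
=-\nabla\kappa_\Phi(\bl)\cdot\bs z_t+o(1).
\end{align*}
Finally, apply the same fact to $w(t\bl,v)$ with $\omega=(\bl,v)$, and
let $Z$ be the exceptional set. The set of $\bl$ for which $Z_{\bl}$
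has nonempty interior is definable. It is null by Fubini's theorem, and
hence nowhere dense. For any other $\bl$, the functions
$w(t\bl+\bs z_t,v)$ and $w(t\bl,v)$ have the same limit for almost all
$v$. The ratio of their integrals over $Q$ thus tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
The variables $E_i=-\ln F_i(X_i)$ are standard exponential, and
$S(\bs z):=\Pr[\bs E\geq\bs z]=C(e^{-\bs z})$ for $\bs z\geq0$. The
$F_i$ are not known to be definable, so we first approximate $\bs E$ by
a tame vector.

Let $a_i=\inf\{x:F_i(x)>0\}\geq-\infty$. By Corollary \ref{equiv.cor},
$F_i\sim G_i$ as $x\downarrow a_i$ for some definable $G_i$. Set
$G_i=1$ outside a small right neighborhood of $a_i$, and put
$$
\tilde E_i=-\ln G_i(X_i),\qquad
\tilde S(\bs z)=\Pr[\tilde{\bs E}\geq\bs z].
$$
The vector $\tilde{\bs E}$ is tame. The differences $\tilde E_i-E_i$
are almost surely bounded by a constant $K$, and tend to $0$ as
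$E_i\to\infty$. Hence
\begin{align}
\tilde S(\bs z+\varepsilon\bs1)\leq S(\bs z)\leq
\tilde S(\bs z-\varepsilon\bs1).\label{sand}
\end{align}
This holds for all $\bs z$ when $\varepsilon=K$, and for any given
$\varepsilon>0$ when $\min_iz_i$ is large.

(i) For $\bl\in(0,\infty)^n$ and $s=K/\min_i\lambda_i$, \eqref{sand}
gives $\tilde S((t+s)\bl)\leq S(t\bl)\leq\tilde S((t-s)\bl)$. By Lemma
\ref{gen.lm}, $\kappa(\bl)$ exists and equals $\kappa_{\tilde S}(\bl)$.
If some $\lambda_i$ vanish, apply this to the corresponding subvector.
The lower bound follows from $C(\bs u)\leq\min_iu_i$.

(ii) Write $\kappa=\kappa(\bl)$. Corollary \ref{taub.cor}(i) with
$\tilde P(t)=e^{-t}$ gives
$\tilde S(t\bl)\sim e^{-\kappa t}L_{\bl}(e^{-t})$. By Corollary
\ref{equiv.cor} and (D2), the limit
$$
\beta(\bs z)=\lim_{t\to\infty}\tilde S(t\bl+\bs z)/\tilde S(t\bl)
$$
exists in $[0,\infty]$ for each $\bs z\in\R^n$. The function $\beta$ is
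nonincreasing, with $\beta(0)=1$ and
$\beta(\bs z+s\bl)=e^{-\kappa s}\beta(\bs z)$ for all $s\in\R$.
Consequently it is positive and finite, and
$$
|\ln\beta(\bs z)-\ln\beta(\bs z')|\leq\kappa\max_i|z_i-z_i'|/\lambda_i.
$$
Letting $\varepsilon\to0$ in \eqref{sand}, we obtain
$S(t\bl+\bs z)\sim\beta(\bs z)\tilde S(t\bl)$. This is locally uniform
because $S$ is monotone and $\beta$ is continuous. It remains to put
$u=e^{-t}$ and $b_{\bl}(\bs x)=\beta(-\ln\bs x)$.

(iii) Lemma \ref{gen.lm}(b), applied to $\tilde S$, gives
$\beta(\bs z)=e^{-\nabla\kappa(\bl)\cdot\bs z}$.

(iv) Under (A) we choose the $G_i$ more carefully. The sets $\{p_i=0\}$
and $\{p_i=\infty\}$ contain no right neighborhood of $a_i$. By
Corollary \ref{equiv.cor}, $p_i\sim q_i$ at $a_i$, with $q_i$ definable
and positive. Near $a_i$ take $G_i(x)=\int_{a_i}^xq_i$, which is
definable by (D1). On the region where all coordinates are large,
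$\tilde{\bs E}$ has the density
$$
\tilde\pi(\bs z)=p(\bs x)\prod_i\frac{G_i(x_i)}{q_i(x_i)},\qquad
x_i=G_i^{-1}(e^{-z_i}).
$$
Extended by zero, this function is of the form \eqref{Phi}.

Let $\Omega$ be the open set of $\bl$ at which (a) and (b) of Lemma
\ref{gen.lm} hold for both $\tilde S$ and $\tilde\pi$, $\kappa$ is
finite, and all $\kappa_i:=\partial_i\kappa(\bl)$ are positive. For
$\bl\in\Omega$, part (iii) and inclusion--exclusion give
\begin{align}
\int_{[0,1]^n}\tilde\pi(t\bl+\bs z)\,d\bs z\sim
\tilde S(t\bl)\prod_i(1-e^{-\kappa_i}).\label{box}
\end{align}
By Lemma \ref{gen.lm}(a), it follows that $\kappa_{\tilde\pi}=\kappa$
on $\Omega$. By Lemma \ref{gen.lm}(b), the left side of \eqref{box} is
then equivalent to
$\tilde\pi(t\bl)\prod_i(1-e^{-\kappa_i})/\kappa_i$. Therefore
$$S(t\bl)\sim\tilde S(t\bl)\sim\tilde\pi(t\bl)/(\kappa_1\cdots\kappa_n).$$
Since $G_i\sim F_i$ and $q_i\sim p_i$, we also have
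$e^{-t\sum_i\lambda_i}c(e^{-t\bl})\sim\tilde\pi(t\bl+\bs z_t)$ for some
$\bs z_t\to0$. The last expression is equivalent to $\tilde\pi(t\bl)$,
again by Lemma \ref{gen.lm}(b).
\end{proof}

Let $\mathbb E_k$ be the set of points of $[0,\infty]^n$ with at least
$k$ positive coordinates. Let $\bs1_J$ be the indicator vector of
$J\subset\{1,\dots,n\}$.

\begin{corollary}\label{hrv.cor}
Let $\bs X$ be tame with continuous margins, and let $Z_i=1/F_i(X_i)$.
Suppose that $\chi(\bs1_J)>0$ for some $J$ with $|J|=k$. Then there are
a regularly varying function $g_k$ and a Radon measure $\nu_k\neq0$
such that
$$
\Pr[\bs Z/t\in\cdot\,]/g_k(t)\to\nu_k\quad
\text{vaguely on $\mathbb E_k$ as $t\to\infty$.}
$$
\end{corollary}
For $k=1$ the hypothesis always holds and $g_1(t)=1/t$. Thus $\bs Z$ is
multivariate regularly varying, and so lies in a max-domain of
attraction. For $k=2$, under asymptotic independence, the conclusion is
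hidden regular variation.
\begin{proof}
For $|J|\geq k$ and $\bs y\in(0,\infty)^J$, let
$B_{J,\bs y}=\{\bs z:z_j>y_j,\ j\in J\}$. If $\chi(\bs1_J)=0$, then
$\Pr[\bs Z/t\in B_{J,\bs y}]$ decays faster than every power of $t$.
Otherwise, by Theorem \ref{main.thm}(ii), it is equivalent to
$b_J(1/\bs y)g_J(t)$, where $b_J$ is continuous with $b_J(\bs1)=1$ and
$g_J$ is definable and regularly varying. Let $g_k$ be the eventually
largest of these $g_J$ with $|J|=k$. Each ratio $g_J/g_k$ is bounded
and definable, so it converges.

Hence $\Pr[\bs Z/t\in B_{J,\bs y}]/g_k(t)$ always has a finite limit.
This limit is continuous in $\bs y$, and is positive for some $J$. The
sets $B_{J,\bs y}$ are open and relatively compact, cover
$\mathbb E_k$, and form a $\pi$-system generating its Borel sets. So
the measures are vaguely relatively compact and have a single, nonzero,
limit point.
\end{proof}

\paragraph{Limit sets}
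The relations between a large deviation principle, the limit set and
$\kappa$ are known \citep{devalk,nw}. The point of the next result is
that the principle always holds.

\begin{theorem}\label{ldp.thm}
Let $\bs X$ be tame with continuous margins, and let
$E_i=-\ln F_i(X_i)$. Then $\bs E/t$ satisfies the large deviation
principle with speed $t$ and a good rate function $I$. This function is
definable and homogeneous of order $1$, and
$$\kappa(\bl)=\inf_{\bs z\geq\bl}I(\bs z),\qquad\bl\in(0,\infty)^n.$$
If $\bs E^1,\bs E^2,\dots$ are independent copies of $\bs E$, then
$\{\bs E^1,\dots,\bs E^N\}/\ln N$ converges in probability to
$\{I\leq1\}$ in the Hausdorff distance.
\end{theorem}
\begin{proof}
Let $\tilde{\bs E}$ be as in the proof of Theorem \ref{main.thm}. By
Theorem \ref{int.thm} with parameters $(t,\bs z,r)$, the limit
$$
I_r(\bs z)=\lim_{t\to\infty}-t^{-1}\ln\Pr[\,|\tilde{\bs E}/t-\bs z|<r\,]
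$$
exists and is definable in $(\bs z,r)$. The existence of these limits
on a base of the topology gives the weak large deviation principle with
rate $I=\sup_{r>0}I_r$ \citep[Theorem 4.1.11]{dz}. It passes to
$\bs E/t$ because $\tilde{\bs E}-\bs E$ is bounded. Exponential margins
give exponential tightness, so the full principle holds and $I$ is good
\citep[Lemma 1.2.18]{dz}.

Homogeneity follows from $I_{sr}(s\bs z)=sI_r(\bs z)$. It implies that
$I$ has the same infimum over $\{\bs z\geq\bl\}$ and $\{\bs z>\bl\}$,
which gives the formula for $\kappa$.

The infimum of $I$ outside any open neighborhood of the compact set
$\{I\leq1\}$ exceeds $1$. So the expected number of scaled sample
points there tends to $0$. By homogeneity, every ball centered in
$\{I\leq1\}$ contains a point where $I<1$. So the binomial number of
scaled sample points in this ball has mean tending to infinity.
Covering $\{I\leq1\}$ by finitely many small balls completes the proof.
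\end{proof}

A parametric model can have only finitely many tail regimes, in the
following sense.

\begin{corollary}
Let $(\bs X^\theta)$ be a tame family with continuous margins. Then
$\chi^\theta(\bl)$ and $I^\theta(\bs z)$ are definable, and hence
piecewise analytic where finite, jointly in all their arguments. The
set of $\theta$ for which $\lim_{u\downarrow0}C^\theta(u,\dots,u)/u>0$
is definable.
\end{corollary}
\begin{proof}
Probabilities are now ratios of two integrals \eqref{Phi}, with
$\theta$ among the parameters. Theorem \ref{int.thm} gives definable
functions $G_i(\theta,x)$ within a constant factor of $F_i^\theta(x)$.
The above constructions of $\kappa$ and $I$ used only the boundedness
of $\tilde{\bs E}-\bs E$, so they are definable in $\theta$. The last
limit exists by Theorem \ref{main.thm}. Let $g(\theta,t)$ be definable
and within a constant factor of $\tilde S^\theta(t\bs1)$. By
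\eqref{sand}, that limit is positive exactly when
$\lim_{t\to\infty}e^tg(\theta,t)>0$.
\end{proof}

\paragraph{Conditional extremes}
\citet{ht} assume that, when one component is extreme, the suitably
normalized other components converge in law and become independent of
the excess. For tame vectors this holds for every definable
normalization, if mass at infinity is allowed.

\begin{proposition}
Let $\bs X$ be tame with continuous margins, and let $\bs R$ be a
definable function of $\bs X$ with values in $\R^k$. Given $E_1>t$, the
law of $(\bs R,E_1-t)$ converges weakly as $t\to\infty$ to
$\mu\otimes\mathrm{Exp}(1)$, for some law $\mu$ on
$[-\infty,\infty]^k$. Under (A), one can choose $R_j=r_j(X_1,X_j)$,
$j=2,\dots,n$, nondecreasing in $X_j$, so that $\mu$ is carried by
$[0,1]^{n-1}$ and has continuous margins.
\end{proposition}
\begin{proof}
Theorem \ref{events.thm}(ii) for the events $\{X_1\leq x\}$,
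$x\downarrow a_1$, shows that
$\mathrm E[\zeta(\bs R)\mid E_1>t]\to\int\zeta\,d\mu$ for every
continuous $\zeta$ on $[-\infty,\infty]^k$. The product form follows
from
$$
\mathrm E[\zeta(\bs R)\mathbf 1_{E_1>t+s}\mid E_1>t]
=e^{-s}\,\mathrm E[\zeta(\bs R)\mid E_1>t+s],\qquad s\geq0.
$$
Under (A), by Theorem \ref{int.thm}, the density of $(X_1,X_j)$ is
almost everywhere within a factor $M$ of a definable function. Let $H$
be the approximate primitive \eqref{H} of that function, and put
$r_j(x_1,x_j)=H(x_1,x_j)/H(x_1,\infty)$. Given $X_1$, the variable
$R_j$ has a density on $[0,1]$ bounded by $M^4$. This bound passes to
the limit.
\end{proof}

\paragraph{Example}
Let $P_1,\dots,P_n$ be the prices, at a fixed horizon, of call options
on $n$ assets in the multidimensional Black--Scholes model.
\citet[Proposition 5]{tankov} shows that
$\ln\Pr[P_1+\dots+P_n\leq z]\sim\alpha\ln z$ as $z\downarrow0$, with an
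explicit $\alpha$. He obtains regular variation for two identical
options and leaves the general case open.

The Black--Scholes formula is a definable function of the log-return,
so $(P_1,\dots,P_n)$ is tame. Corollary \ref{taub.cor}(i) gives
$$
\Pr[P_1+\dots+P_n\leq z]\sim z^\alpha L(z),\quad z\downarrow0,
$$
with $L$ slowly varying, for any number of options and any strikes and
maturities. By Theorem \ref{events.thm}(ii), the law of
$(P_1,\dots,P_n)/z$ given this event also converges. Now replace the
Gaussian returns by any tame vector, and the constant volatilities by
any definable volatility skews. If the probability is positive for all
$z>0$, the exponent $\alpha\in[0,\infty]$ still exists. Whenever it is
finite, the same conclusions hold.

\paragraph{Scope of the results}
Tameness cannot be replaced by smoothness. The function
$$
C(u,v)=uv\big\{1+\tfrac12\sin(\ln u)\sin(\ln v)\big\}
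$$
is a copula, is analytic on $(0,1)^2$, and has the weak tail dependence
function of the independence copula. Yet $C(u,u)$ is not regularly
varying.

The exceptions in the above statements do occur for tame vectors. The
countermonotonic copula has $\kappa=\infty$ on $(0,\infty)^2$. For the
Clayton copula, the diagonal belongs to $\Sigma$. Nonlinear
normalizations may be needed for conditional extremes: if $X_1$ is
exponential, $V$ is an independent uniform variable and $X_2=X_1^V$,
then the law of $X_2$ given $X_1=t$ has no nondegenerate limit on $\R$
under affine normalization.

Finally, Theorem \ref{int.thm} concerns nonnegative integrands, and
does not assert that $\Phi$ itself is definable. It therefore yields
first-order equivalents but no rates of convergence. Outside the
setting of Theorem \ref{main.thm}(iv), we also give no closed formula
for the slowly varying factors.

\end{document}
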